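# How much Opponent is needed? An exact threshold for the game and π-calculus semantics of functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaber and Sangiorgi proved that the alternating, concurrent and well-bracketed operational game semantics of the call-by-value λ-calculus induce the same equivalence on terms as Milner's encoding into the internal π-calculus. They also proved that the three complete-trace equivalences coincide. We determine how far these coincidences extend.

They hold, as preorders, for every discipline on Opponent that allows certain local plays, including visibility. Our main theorem classifies all deterministic first-order stateful effects: contexts using such an effect induce the game equivalences if and only if the effect can count arbitrarily far. One counter suffices. No fixed finite memory does, even with call/cc, and each additional Boolean cell strictly increases the power of contexts. Finally, we prove that trace equivalence equals bisimilarity on arbitrary concurrent configurations, as Jaber and Sangiorgi conjectured.

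## 1. Previous results and contributions

Jaber and Sangiorgi [JS] compare operational game semantics (OGS) with the internal π-calculus πI. For pure untyped call-by-value terms they prove two coincidence theorems.

* Trace equivalence and bisimilarity in alternating OGS, concurrent OGS and πI, and bisimilarity in well-bracketed OGS, all equal Lassen's eager normal form (enf) bisimilarity up to η [Las]. The link between πI and Lassen's trees, including a preorder version, is due to Durier, Hirschkoff and Sangiorgi [DHS].
* The complete-trace equivalences of the three OGS coincide.

They also conjecture that the equality of trace equivalence and bisimilarity extends from singleton to arbitrary concurrent configurations [JS, Appendix D.3, stated for call-by-name].

Several rich context languages are known to match trees or traces.

* Enf bisimilarity is complete for higher-order references with continuations [SL]. A variant handling "deferred divergence" is complete for higher-order store without control [BLP]. See [HJP] for a typed calculus with names.
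* For typed stateful languages, trace models are fully abstract, and first-order store corresponds to the visibility condition [AM, Lai, JM].
* Visibility has recently been carried to the π-calculus [HQS] and to concurrent OGS [QJSS].

These works fix particular effects. To my knowledge, none gives a necessary and sufficient condition on the effect.

This paper proves three results.

1. **Theorem 1** extends both coincidence theorems on terms from three Opponent disciplines to every discipline containing the local plays. It holds for preorders and identifies the complete-trace preorder with an order on pruned trees.
2. **Theorem 2**, the main result, says exactly which deterministic first-order effects give contexts the power of these Opponents, with or without control operators.
3. **Theorem 3** proves the conjecture, for both call-by-value and call-by-name, together with a unique decomposition property.

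Several techniques are borrowed. Testing pure terms along views comes from innocent game semantics [HO] and is also discussed in [JS]. Pruning is the deferred divergence of [BLP]. Section 4 uses step-indexed biorthogonality [Pit], and Section 5 uses clock-driven definability in the style of [Lai, JM]. The main new arguments are in Sections 6 and 7.

## 2. Definitions and statements

### 2.1 Terms and trees

*Pure terms* $L,M,N$ are untyped λ-terms. Values $U,V,W$ are variables and abstractions. Evaluation contexts are $E::=[\,]\mid VE\mid EM$, and reduction is $E[(\lambda x.M)V]\to E[M[V/x]]$. Put $I=\lambda x.x$ and $D=\lambda\_.\Omega$, where $\Omega$ is the usual looping term.

A pure term either diverges or reduces to a unique normal form, of shape $V$ or $E[xV]$. Define inductively that $M$ *returns* if $M\to^*V$, or if $M\to^*E[xV]$ and $E[y]$ returns for fresh $y$. We say that $E$ returns if $E[y]$ does.

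Let $\sqsubseteq$ be the largest relation $R$ such that $M\,R\,N$ implies one of the following, with $y$ fresh.

* **(T0)** $M$ diverges.
* **(T1)** $M\to^*V$, $N\to^*W$, and $Vy\;R\;Wy$.
* **(T2)** $M\to^*E[xV]$, $N\to^*E'[xW]$, $Vy\;R\;Wy$, and $E[y]\;R\;E'[y]$.

The *pruned order* $\sqsubseteq^\circ$ is defined in the same way, with (T0) weakened to "$M$ does not return".

Both relations are invariant under permutations of variables, so the choice of $y$ is immaterial. Both are unaffected by reducing either side. We have ${\sqsubseteq}\subseteq{\sqsubseteq^\circ}$, and ${\sqsubseteq}\cap{\sqsupseteq}$ is the enf bisimilarity of [JS].

### 2.2 Traces

A configuration of the concurrent OGS of [JS] is a finite set of *components*. A component is a *thread* $\langle M,p\rangle$, or an *entry* $[x\mapsto V]$ or $[q\mapsto(E,p)]$. The name $x$ or $q$ of an entry occurs nowhere else, and each continuation name $p,q$ occurs at most once. A transition rewrites one component:

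$$
\begin{array}{lcl}
\langle M,p\rangle&\xrightarrow{\tau}&\langle M',p\rangle\quad\text{if }M\to M'\\
\langle V,p\rangle&\xrightarrow{\bar p(y)}&[y\mapsto V]\\
\langle E[xV],p\rangle&\xrightarrow{\bar x(y,q)}&[y\mapsto V],\ [q\mapsto(E,p)]\\
{}[q\mapsto(E,p)]&\xrightarrow{q(y)}&\langle E[y],p\rangle\\
{}[x\mapsto V]&\xrightarrow{x(y,p)}&[x\mapsto V],\ \langle Vy,p\rangle .
\end{array}
$$

Barred actions are outputs (Player), and the other visible actions are inputs (Opponent). Actions on variables are questions, and actions on continuation names are answers. Names in parentheses are bound. As in [JS], bound names are fresh for all objects under discussion, so we omit the name-support.

Fix $p$ and let $\mathrm{Tr}(M)$ be the set of traces of $\langle M,p\rangle$. We omit the initial action introducing $p$. These are also the traces of the πI encoding of $M$ [JS, §7.2].

A trace is *complete* if all continuation names, including $p$, have been answered. Equivalently, it leads to a configuration with no thread and no continuation entry. Write $\mathrm{CTr}(M)$ for the complete traces.

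A trace is *local* if it alternates, begins and ends with an output, and each input either

* calls the variable sent in the preceding output, or
* answers the most recent unanswered Player question.

Local traces are well-bracketed and satisfy Opponent visibility.

### 2.3 Effects

We model a deterministic first-order effect by a *machine* $\mathfrak M$, essentially a comodel [PS]. It consists of:

* a set of operations $a$, each with a finite arity $\mathrm{ar}(a)\ge1$;
* a set of states, all reachable from an initial state $s_0$;
* transitions $s\xrightarrow{(a,b)}s'$ with *response* $1\le b\le\mathrm{ar}(a)$, at most one for each pair $(s,a)$.

The sets of states and operations may be infinite. No computability is assumed.

Extend terms with $a(P_1,\dots,P_{\mathrm{ar}(a)})$. The language *with control* also has $\mathsf{callcc}\,x.P$ and $\mathsf{abort}\,P$. Values and evaluation contexts keep the same grammar, and the rules are:

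$$
\begin{aligned}
(s,E[(\lambda x.P)V])&\to(s,E[P[V/x]])\\
(s,E[a(P_1,\dots)])&\to(s',E[P_b])\qquad\text{if }s\xrightarrow{(a,b)}s'\\
(s,E[\mathsf{callcc}\,x.P])&\to(s,E[P[(\lambda y.\mathsf{abort}\,E[y])/x]])\\
(s,E[\mathsf{abort}\,P])&\to(s,P).
\end{aligned}
$$

Write $(s,P){\Downarrow}$ if a value is reached. For pure $M,N$, write $M\lesssim_{\mathfrak M}N$ if $(s_0,C[M]){\Downarrow}$ implies $(s_0,C[N]){\Downarrow}$ for all closing contexts $C$ without control. Write $\lesssim^c_{\mathfrak M}$ when contexts may use control. The associated equivalences are $\simeq_{\mathfrak M}$ and $\simeq^c_{\mathfrak M}$.

Two words of machine transitions are *apart* if they have the forms $u(a,b)v$ and $u(a,b')v'$ with $b\ne b'$.

**Definition.** The *capacity* $\kappa(\mathfrak M)\in\{1,2,\dots,\infty\}$ is the supremum of all $n$ for which there is a path

$$s_1\xrightarrow{w_1}s_2\xrightarrow{w_2}\cdots\xrightarrow{w_n}s_{n+1}\qquad\text{with }w_1,\dots,w_n\text{ pairwise apart.}\tag{1}$$

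Informally, $\kappa\ge n$ means that one procedure, run $n$ times in succession, can produce $n$ different results.

### 2.4 Results

**Theorem 1 (all disciplines).** Let $\mathcal D$ be any set of traces containing the local traces. For pure $M,N$:

* (a) $\mathrm{Tr}(M)\cap\mathcal D\subseteq\mathrm{Tr}(N)$ if and only if $M\sqsubseteq N$.
* (b) $\mathrm{CTr}(M)\cap\mathcal D\subseteq\mathrm{CTr}(N)$ if and only if $M\sqsubseteq^\circ N$.

In each of the three OGS of [JS], weak similarity on terms is $\sqsubseteq$, and weak bisimilarity is ${\sqsubseteq}\cap{\sqsupseteq}$.

The three trace semantics of [JS] are the cases where $\mathcal D$ consists of all traces, the alternating ones, or the alternating well-bracketed ones [JS, §§7.5, 10.2]. Imposing visibility gives further cases.

**Theorem 2 (exact threshold).** For every machine $\mathfrak M$, the following are equivalent.

1. $\kappa(\mathfrak M)=\infty$.
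2. $\lesssim_{\mathfrak M}$ is complete-trace inclusion.
3. $\simeq_{\mathfrak M}$ is complete-trace equivalence.
4. $\lesssim^c_{\mathfrak M}$ is trace inclusion.
5. $\simeq^c_{\mathfrak M}$ is trace equivalence, that is, the equivalence induced by πI.

More precisely, for each $n\geq1$ there are pure terms $M_n^+,M_n^-$, independent of $\mathfrak M$, that $\mathfrak M$-contexts distinguish if and only if $\kappa(\mathfrak M)\ge n$. This holds with or without control.

Call a thread *live* if it can output after finitely many τ-steps, and *dead* otherwise.

**Theorem 3 (all configurations).** For arbitrary configurations $F,G$ of the concurrent OGS, call-by-value or call-by-name, the following are equivalent.

1. $F$ and $G$ are trace equivalent.
2. $F$ and $G$ are weakly bisimilar.
3. After dead threads are deleted, there is a bijection between the components of $F$ and $G$ that pairs trace-equivalent components.

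Consequently, trace equivalence and bisimilarity coincide on the πI encodings of arbitrary configurations.

## 3. Local Opponents: proof of Theorem 1

Fix variables $y_1,y_2,\dots$ not free in the terms being compared. Consider active positions $(L,\Sigma)$ and passive positions $[V,\Sigma]$, where $\Sigma$ is a stack of evaluation contexts. Player's moves are

$$(L,\Sigma)\xrightarrow{\mathsf{ret}}[V,\Sigma]\ \text{ if }L\to^*V,\qquad (L,\Sigma)\xrightarrow{x}[V,E\cdot\Sigma]\ \text{ if }L\to^*E[xV].$$

Opponent's $j$-th move is one of

$$[V,\Sigma]\xrightarrow{\mathsf{call}}(Vy_j,\Sigma),\qquad [V,E\cdot\Sigma]\xrightarrow{\mathsf{ans}}(E[y_j],\Sigma).$$

A *script of $M$* is a word $\sigma=\ell_1d_1\cdots d_{m-1}\ell_m$ executable from $(M,\varepsilon)$, with Player moves $\ell_j$ and Opponent moves $d_j$. It is *complete* if the final stack is empty. The stack height at each point depends only on the word.

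Along an alternating trace from one thread, the configuration never has two threads. Its continuation entries, most recent first, form the stack. So, up to bound names, a script $\sigma$ determines a local trace $t_\sigma$. A term $L$ has the script $\sigma$ exactly when $t_\sigma\in\mathrm{Tr}(L)$, and $t_\sigma$ is complete exactly when $\sigma$ is.

**Lemma 4.** If every script of $M$ is a script of $N$, then $M\sqsubseteq N$. If every complete script of $M$ is a script of $N$, then $M\sqsubseteq^\circ N$.

*Proof.* We prove the second claim first. Put $L\,R\,L'$ if some word $\alpha$ leads $(M,\varepsilon)$ to $(L,\Sigma)$ and $(N,\varepsilon)$ to $(L',\Sigma')$, and every context in $\Sigma$ returns. Then $M\,R\,N$.

Suppose $L\,R\,L'$ and $L$ returns. Then $L$ makes a move $\ell$, after which all contexts on the stack still return. Let Opponent play $\mathsf{ans}$ repeatedly. By induction on the derivation that the top context returns, the stack eventually loses that context. Hence it eventually empties.

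So $\alpha\ell$ extends to a complete script of $M$, and $N$ executes $\alpha\ell$. Thus $L$ and $L'$ have normal forms of the same shape, with the same head variable if there is one. The word $\alpha\ell\,\mathsf{call}$, and the word $\alpha\ell\,\mathsf{ans}$ when $\ell$ is a variable, put the pairs required by (T1) or (T2) in $R$. Hence $R\subseteq{\sqsubseteq^\circ}$.

For the first claim, drop the condition on $\Sigma$. If $L$ does not diverge, then $\alpha\ell$ is itself a script of $M$, and the same argument applies. ∎

This proves the left-to-right implications of Theorem 1.

For the converses, let $R$ be $\sqsubseteq$ or $\sqsubseteq^\circ$. Relate components with the same names when their contents satisfy $M\,R\,N$, $Vy\,R\,Wy$ or $E[y]\,R\,E'[y]$, respectively. Relate configurations componentwise. Steps of the left configuration are matched as follows.

* A τ-step is matched by no step.
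* An input is matched by the same input, and the new threads are related.
* An output by a thread to which (T0) does not apply is matched, by (T1) or (T2), by τ-steps and the same output. The new entries are related.

For $\sqsubseteq$, clause (T0) never applies to a thread that outputs. So we have a weak simulation, which proves (a).

For $\sqsubseteq^\circ$, consider a run with a complete trace. In each of its configurations, all threads and all continuation entries return. Indeed, this holds vacuously at the end, and each of the five rules preserves it backwards. So the weakened (T0) never applies, and the run is matched. This proves (b).

The alternating and well-bracketed systems only forbid certain inputs, according to the presence of a thread and the stack of continuation names. Matched configurations agree on these data, so the simulation works there too. Starting from ${\sqsubseteq}\cap{\sqsupseteq}$ gives a bisimulation. Conversely, similarity in any of the three systems implies inclusion of local traces. ∎

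## 4. Soundness for every machine

Fix $\mathfrak M$ and either language. For closed terms, write $P\lhd_kQ$ if, for every state $s$, convergence of $(s,P)$ in fewer than $k$ steps implies $(s,Q){\Downarrow}$. Thus $\lhd_0$ always holds. By determinism, $\lhd_k$ survives undoing β-steps on the left, and doing or undoing β-steps on the right.

Define relations on closed values, evaluation contexts and terms by induction on $k$:

* $\lambda x.P\;\mathcal V_k\;\lambda x.Q$ if $P[U/x]\;\mathcal E_j\;Q[U'/x]$ whenever $j<k$ and $U\,\mathcal V_j\,U'$.
* $K\,\mathcal K_k\,K'$ if $K[V]\lhd_jK'[W]$ whenever $j\le k$ and $V\,\mathcal V_j\,W$.
* $P\,\mathcal E_k\,Q$ if $K[P]\lhd_jK'[Q]$ whenever $j\le k$ and $K\,\mathcal K_j\,K'$.

These relations decrease with $k$. We have $\mathcal V_k\subseteq\mathcal E_k$ and $[\,]\,\mathcal K_k\,[\,]$. Taking one β-step gives, for $k\ge1$,

$$V\,\mathcal V_k\,W,\quad U\,\mathcal V_{k-1}\,U',\quad K\,\mathcal K_{k-1}\,K'\quad\Longrightarrow\quad K[VU]\lhd_kK'[WU'].\tag{2}$$

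For open terms, put $P\preceq Q$ if $P\theta\;\mathcal E_k\;Q\theta'$ for all $k$ and all closing value substitutions with $\theta\,\mathcal V_k\,\theta'$ pointwise.

**Lemma 5.** The relation $\preceq$ is closed under all term constructors. Hence it is reflexive and is contained in the contextual preorder.

*Proof.* Variables and abstractions follow from the definitions and $\mathcal V_k\subseteq\mathcal E_k$.

For application, let $P\,\mathcal E_j\,Q$, $P'\,\mathcal E_j\,Q'$ and $K\,\mathcal K_j\,K'$. If $i\le j$ and $V\,\mathcal V_i\,W$, then (2) gives $K[V[\,]]\;\mathcal K_i\;K'[W[\,]]$. Hence $K[VP']\lhd_iK'[WQ']$. This shows $K[[\,]P']\;\mathcal K_j\;K'[[\,]Q']$, so $K[PP']\lhd_jK'[QQ']$.

For an operation, either both sides block, or both make the same machine transition and select related branches. For $\mathsf{abort}$, use $[\,]\,\mathcal K_j\,[\,]$.

For $\mathsf{callcc}$, note that $K\,\mathcal K_j\,K'$ implies $\lambda y.\mathsf{abort}\,K[y]\;\mathcal V_j\;\lambda y.\mathsf{abort}\,K'[y]$. This is because, in any evaluation contexts, the instantiated bodies step to $K[U]$ and $K'[U']$. So the captured continuations extend the substitutions to related ones, and the hypothesis on the bodies applies.

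Finally, $M\preceq N$ gives $C[M]\preceq C[N]$. For closing $C$, this gives $C[M]\lhd_kC[N]$ for all $k$. ∎

We obtain the usual context lemma, in the style of [MT].

**Lemma 6.** Suppose $(s,K[M\theta]){\Downarrow}$ implies $(s,K[N\theta]){\Downarrow}$ for all states $s$, closed evaluation contexts $K$ and closing value substitutions $\theta$. Then $M$ is contextually below $N$.

*Proof.* Reflexivity gives $K[M\theta]\lhd_jK'[M\theta']$ for related data. The hypothesis lets us replace the right-hand $M$ by $N$. So $M\preceq N$. ∎

**Proposition 7.** For every machine, ${\sqsubseteq}\subseteq{\lesssim^c_{\mathfrak M}}$ and ${\sqsubseteq^\circ}\subseteq{\lesssim_{\mathfrak M}}$.

*Proof.* We first show that, without control, $(s,K[M\theta]){\Downarrow}$ implies that the pure term $M$ returns. Use induction on the length of the run. The term $M$ cannot diverge, and it returns if it reduces to a value. Suppose $M\to^*E[xV]$. Without control, the run must evaluate $(xV)\theta$ to a value $U$, in at least one step. It then continues from $K[(E[y])\theta[U/y]]$. By induction $E[y]$ returns, so $M$ does.

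Let $R$ be $\sqsubseteq$ in the language with control, and $\sqsubseteq^\circ$ in the language without. We prove the following by induction on $k$, for all $\theta\,\mathcal V_k\,\theta'$ and $K\,\mathcal K_k\,K'$, with $y$ fresh.

* $(a_k)$ If $Vy\,R\,Wy$, then $V\theta\;\mathcal V_k\;W\theta'$.
* $(b_k)$ If $M\,R\,N$, then $K[M\theta]\lhd_kK'[N\theta']$.
* $(c_k)$ If $E[y]\,R\,E'[y]$, then $K[E\theta]\;\mathcal K_k\;K'[E'\theta']$.

*Proof of $(a_k)$.* Write $V\theta=\lambda y.P$. Take $i<k$, $U\,\mathcal V_i\,U'$ and $J\,\mathcal K_i\,J'$. It suffices to show

$$J[P[U/y]]\lhd_iJ'[(W\theta')U'].$$

Extend $\theta,\theta'$ by $y\mapsto U$ and $y\mapsto U'$, obtaining $\theta_1\,\mathcal V_i\,\theta_1'$.

If $V=\lambda y.L$, then $L\,R\,Wy$, and $(b_i)$ applies.

If $V$ is a variable $x$, then (T2) applies to $xy\,R\,Wy$. So $Wy\to^*E'[xW']$, with $yz\,R\,W'z$ and $z\,R\,E'[z]$ for fresh $z$. By $(a_i)$ and $(c_i)$,

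$$U\;\mathcal V_i\;W'\theta_1'\qquad\text{and}\qquad J\;\mathcal K_i\;J'[E'\theta_1'].$$

Write $\theta'(x)=\lambda y.P'$. Since $\theta(x)\,\mathcal V_k\,\theta'(x)$ and $i<k$, we get

$$J[P[U/y]]\lhd_iJ'[E'\theta_1'[P'[W'\theta_1'/y]]].$$

The right side is reached from $J'[(W\theta')U']$ by β-steps, as required.

*Proof of $(b_k)$.* We may assume $k\ge1$. In case (T0), the left side never converges; for $\sqsubseteq^\circ$ this is the first paragraph. In case (T1), use $(a_k)$. In case (T2), apply (2) to $\theta(x)$ and $\theta'(x)$, using $(a_{k-1})$ and $(c_{k-1})$.

*Proof of $(c_k)$.* Given $j\le k$ and $U\,\mathcal V_j\,U'$, extend the substitutions at $y$ and apply $(b_j)$.

The statements $(b_k)$ give $R\subseteq{\preceq}$. Lemma 5 concludes. ∎

## 5. Counting suffices

**Lemma 8.** Let $w_1,\dots,w_n$ be pairwise apart. There is a term scheme $\mathsf{sw}(B_1,\dots,B_n)$, built from operations and $\Omega$, such that $s\xrightarrow{w_i}s'$ implies

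$$(s,E[\mathsf{sw}(B_1,\dots,B_n)])\to^*(s',E[B_i]).$$

*Proof.* Use induction on the total length of the words. For no words, take $\Omega$. For a single empty word, take its branch $B_i$. Otherwise all the words are nonempty and begin with the same operation $a$. Take $a(P_1,\dots,P_{\mathrm{ar}(a)})$, where $P_b$ is built from the tails of the words beginning with $(a,b)$. These tails are again pairwise apart. ∎

Given a path (1), let $\mathsf{sw}$ be its scheme. Let $\mathsf{go}(-)$ be the scheme for a single word leading from $s_0$ to $s_1$.

**Proposition 9.** Let $\sigma=\ell_1d_1\cdots\ell_m$ be a script of a term with free variables among $x_1,\dots,x_r$. If $\kappa(\mathfrak M)\ge m$, there is a context $C$ such that, for every pure $L$ with free variables among these,

$$(s_0,C[L]){\Downarrow}\iff\sigma\text{ is a script of }L.$$

The only control operator in $C$ is $\mathsf{abort}$. If $\sigma$ is complete, $C$ uses no control.

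*Proof.* Fix a path (1) with $n=m$. We define terms $A_j$, with at most $v$ free, and closed values $H^t_\ell$, where $\ell$ is $\mathsf{ret}$ or a variable. The definition is by downward induction on the indices $j,t$.

Let $A_m=I$ if $\sigma$ is complete, and $A_m=\mathsf{abort}\,I$ otherwise. For $0\le t<m$ and $1\le j<m$, put

$$H^t_\ell=\lambda v.\mathsf{sw}(B_1,\dots,B_m),\qquad B_i=\begin{cases}A_i&\text{if }i>t\text{ and }\ell_i=\ell,\\ \Omega&\text{otherwise,}\end{cases}$$

$$A_j=\begin{cases}H^j_{\mathsf{ret}}\,(v\,H^j_{y_j})&\text{if }d_j=\mathsf{call},\\ H^j_{y_j}&\text{if }d_j=\mathsf{ans}.\end{cases}$$

Let $\theta(x_i)=H^0_{x_i}$ and $\theta(y_j)=H^j_{y_j}$. Define

$$C=\mathsf{go}\big(H^0_{\mathsf{ret}}\,((\lambda x_1\cdots x_r.[\,])\,H^0_{x_1}\cdots H^0_{x_r})\big).$$

At stage $j$, say that $[\,]$ *represents* the empty stack. If $K$ represents $\Sigma$ and $t<j$, say that $K[H^t_{\mathsf{ret}}(E\theta)]$ represents $E\cdot\Sigma$.

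We maintain the following invariant. If $\ell_1d_1\cdots\ell_{j-1}d_{j-1}$ leads $(L,\varepsilon)$ to $(L',\Sigma)$, then

$$(s_0,C[L])\to^*(s_j,K[H^t_{\mathsf{ret}}(L'\theta)]),$$

where $t<j$ and $K$ represents $\Sigma$. This holds for $j=1$.

Assume it holds for $j$. If $L'$ diverges, so does the program. Otherwise $(L',\Sigma)\xrightarrow{\ell}[V,\Sigma']$ for some $\ell$. For both kinds of move, the program reaches

$$(s_j,K'[H^{t'}_\ell(V\theta)]),$$

where $t'<j$ and $K'$ represents $\Sigma'$. Lemma 8 selects branch $j$ and moves to $s_{j+1}$. If $\ell\ne\ell_j$, the program diverges. If $\ell=\ell_j$, it reaches $K'[A_j[V\theta/v]]$.

For $j<m$, the move $d_j$ is available, because the stack height depends only on the word. By the definition of $A_j$, the term reached is the one required by the invariant at stage $j+1$.

For $j=m$, the program terminates. Either $A_m$ aborts, or $\sigma$ is complete, in which case $K'=[\,]$ and $A_m=I$. ∎

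## 6. Counting is necessary

### 6.1 A combination lock

Fix $n\geq 1$, and write $\langle U_1,\dots,U_n\rangle=\lambda f.fU_1\cdots U_n$. With variables $x,z$, put $T_{n+1}=z$. For $i=n,\dots,1$, put

$$V_i=\langle D,\dots,D,T_{i+1},D,\dots,D\rangle,\qquad L_i=(\lambda\_.I)(x\,V_i),\qquad T_i=\lambda\_.L_i,$$

where $T_{i+1}$ occupies position $i$ of the tuple. Define

$$M_n^+=L_1[I/z],\qquad M_n^-=L_1[D/z].$$

To reach $z$, the function substituted for $x$ must call component $i$ at nesting depth $i$. A wrong choice diverges. The function cannot postpone the choice by returning the tuple, as in Böhm's technique, because its result is discarded.

**Proposition 10.** If $\kappa(\mathfrak M)\ge n$, then $M_n^+\not\lesssim_{\mathfrak M}M_n^-$. If $\kappa(\mathfrak M)<n$, then $M_n^+\simeq^c_{\mathfrak M}M_n^-$.

For the first claim, fix a path (1). Let $\mathrm{pr}_i=\lambda u_1\cdots u_n.u_i$ and

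$$X=\lambda v.\mathsf{sw}(v\,\mathrm{pr}_1I,\dots,v\,\mathrm{pr}_nI).$$

Use the context $\mathsf{go}((\lambda x.[\,])X)$. With $X$ substituted for $x$,

$$(s_i,E[L_i])\to^*(s_{i+1},E[(\lambda\_.I)(T_{i+1}I)]).$$

So the program reaches $zI$ under $n$ frames $(\lambda\_.I)[\,]$. It converges for $z=I$ and diverges for $z=D$.

### 6.2 Opening the lock requires capacity $n$

We now work with control. Fix an arbitrary closed value $X$ and substitute it for $x$ in all $V_i,L_i,T_i$. This value may call components repeatedly and may capture continuations.

We run open terms. A maximal run is infinite, ends in a value, is blocked at an operation, or ends in $E[gU]$ with $g$ a variable. In the last case we say that it *calls* $g$. We use two capture-avoiding transformations of runs.

* **(G1)** Substitute values for free variables.
* **(G2)** If a variable $k$ occurs only as the head of applications $kQ$, replace every $kQ$ by $F[Q]$, for a fixed evaluation context $F$.

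Both preserve values and evaluation contexts, and both commute with the substitutions made by the reduction rules. The hypothesis of (G2) is preserved by reduction. So both send steps to steps with the same machine transitions, and blocked terms to blocked terms.

Say that a state $s$ *opens level $i$* if the run from $(s,k(XV_i))$ calls $z$, where $k$ is fresh.

**Lemma 11.** Let $E$ be any evaluation context, possibly open. If the run from $(s,E[L_i])$ calls $z$, then either $s$ opens level $i$, or the run passes through $(s',E[I])$ for some $s'$.

*Proof.* Take $k$ fresh for $E$. The term $E[L_i]$ is the image of $k(XV_i)$ under (G2), with $F=E[(\lambda\_.I)[\,]]$.

If the run from $(s,k(XV_i))$ were infinite, were blocked, or ended in a value, the same would hold for its image. So it calls $z$ or $k$. In the first case, $s$ opens level $i$.

In the second case, observe that every occurrence of $k$ in this run is the head of the whole program or the head of the argument of an $\mathsf{abort}$. This holds initially and is preserved by all four rules. Since $\mathsf{abort}\,[\,]$ is not an evaluation frame, a call to $k$ must be the whole program $kU$. Its image is $E[(\lambda\_.I)U']$ for a value $U'$, and this steps to $E[I]$. ∎

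Let $g_1,\dots,g_n$ be fresh variables, and put

$$G=k\,(X\langle g_1,\dots,g_n\rangle).$$

The term $G$ does not depend on the level.

**Lemma 12.** Suppose $s$ opens level $i$.

* (a) The run from $(s,G)$ calls $g_i$. Let $u(s)$ be its word of machine transitions.
* (b) If $i<n$, then $s\xrightarrow{w}s'$ for some $w$ extending $u(s)$ and some $s'$ that opens level $i+1$.

*Proof.* (a) The term $k(XV_i)$ is obtained from $G$ by substituting $T_{i+1}$ for $g_i$ and $D$ for the other $g_j$. Apply (G1). If $G$ called $g_j$ with $j\ne i$, the instance would diverge. If the run of $G$ were infinite, were blocked, ended in a value or called $k$, the instance would do the same. In none of these cases would it call $z$.

(b) For a term $P$ with free variables among $k,g_i$, write $P^*=P[T_{i+1}/g_i]$. Suppose the run from $(r,P^*)$ calls $z$. As in (a), the run from $(r,P)$ must reach some $(r',E[g_iU])$. Hence

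$$(r,P^*)\to^*(r',E^*[T_{i+1}U^*])\to(r',E^*[L_{i+1}]).$$

By Lemma 11, either $r'$ opens level $i+1$, or the run continues through some $(r'',(E[I])^*)$. In the latter case we are in the same situation, with $E[I]$ in place of $P$ and a strictly shorter remaining run. The run is finite, so the first alternative eventually occurs.

Apply this with $r=s$ and $P=G[D/g_j]_{j\ne i}$. Let $s'$ be the resulting state that opens level $i+1$, and let $w$ be the word performed up to that point. The first call of $g_i$ occurs after the word $u(s)$, so $w$ extends $u(s)$. ∎

**Lemma 13.** If some state opens level 1, then $\kappa(\mathfrak M)\ge n$.

*Proof.* Iterating Lemma 12 gives a path

$$s_1\xrightarrow{w_1}s_2\xrightarrow{w_2}\cdots\xrightarrow{w_n}s_{n+1}$$

in which $s_i$ opens level $i$ and $w_i$ extends $u(s_i)$, for each $i\le n$. For the last step take $w_n=u(s_n)$.

Let $i\ne j$. The runs of $G$ from $s_i$ and $s_j$ pass through identical terms until an operation receives different responses. This must happen, since one run ends by calling $g_i$ and the other by calling $g_j$. Thus $u(s_i)$ and $u(s_j)$ are apart, and so are their extensions $w_i$ and $w_j$. ∎

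*End of the proof of Proposition 10.* Assume $\kappa(\mathfrak M)<n$. Take any closed value $X$, state $s$ and closed evaluation context $E$.

By Lemma 13, $s$ does not open level 1. If the run from $(s,E[L_1])$ called $z$, then by Lemma 11 it would pass through the closed term $E[I]$. It could not call $z$ after that, a contradiction.

So the run is infinite, is blocked, or ends in a value. By (G1), its instances for $z=I$ and $z=D$ have that same outcome. Lemma 6, applied in both directions, gives $M_n^+\simeq^c_{\mathfrak M}M_n^-$. ∎

### 6.3 Proof of Theorem 2

Proposition 10 gives the final assertion of the theorem, since every context without control is also a context of the language with control.

By Theorem 1, trace inclusion is $\sqsubseteq$ and complete-trace inclusion is $\sqsubseteq^\circ$.

Assume $\kappa(\mathfrak M)=\infty$. If $M\not\sqsubseteq^\circ N$, Lemma 4 gives a complete script of $M$ that is not a script of $N$. Proposition 9 then gives $M\not\lesssim_{\mathfrak M}N$. Likewise $M\not\sqsubseteq N$ gives $M\not\lesssim^c_{\mathfrak M}N$. With Proposition 7, this proves statements 2 and 4, and hence 3 and 5.

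Assume instead $\kappa(\mathfrak M)<n$. Then $M_n^+$ and $M_n^-$ are equivalent with and without control. But a machine of capacity $n$ exists: take one $n$-ary operation answering $1,\dots,n$ cyclically. Propositions 10 and 7, applied to that machine, give $M_n^+\not\sqsubseteq^\circ M_n^-$, and hence $M_n^+\not\sqsubseteq M_n^-$. So statements 2–5 all fail. ∎

### 6.4 Consequences

Call a machine *sufficient* if it satisfies the conditions of Theorem 2.

**Corollary 14.**

1. One counter, with increment, decrement and zero test, is sufficient.
2. No finite-state machine is sufficient. The machine with $r$ global Boolean cells has capacity $2^r$, so each additional cell strictly refines contextual equivalence on pure terms. The intersection of the contextual preorders over all $r$ is $\sqsubseteq^\circ$ without control and $\sqsubseteq$ with control.
3. A machine whose only operation reads the next bit of a fixed infinite word is sufficient if and only if the word is not ultimately periodic.
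4. Having infinitely many distinguishable states does not imply sufficiency.

*Proof.* By determinism, two apart words cannot be executed from the same state. So $\kappa$ is at most the number of states.

(1) From value $i$, alternately test and decrement until zero is found, then increment $i+1$ times. These words are consecutive and pairwise apart.

(2) Read all cells and write the next binary number. This gives $2^r$ consecutive, pairwise apart words. Strictness follows from Proposition 10. The statement about intersections follows from Lemma 4 and Propositions 7 and 9.

(3) Apart words must start at positions with different suffixes. An ultimately periodic word has finitely many suffixes, so its capacity is finite.

Otherwise all suffixes are distinct, and by compactness they have an accumulation point $\alpha$. Choose positions $p_1<p_2<\cdots$ such that the suffix at $p_i$ agrees with $\alpha$ on exactly its first $l_i$ bits, with $l_1<l_2<\cdots$ and $p_{i+1}>p_i+l_i$. Let $w_i$ be the word read from $p_i$ to $p_{i+1}$. For $i<j$, the words $w_i$ and $w_j$ first differ at bit $l_i+1$. So $\kappa=\infty$.

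(4) Take a natural-number register with operations $\mathsf{set}_j$ and $\mathsf{test}_j$ for $j\in\mathbb N$. The operation $\mathsf{test}_j$ reports whether the content is $j$ and resets it to $0$. All states are distinguishable. The state after an operation depends only on that operation, so executable apart words must differ at their first response. Hence $\kappa\le2$. ∎

## 7. Arbitrary configurations: proof of Theorem 3

Several threads may perform the same output, and a trace does not say which thread acted. The system is therefore nondeterministic. Nor can threads be matched by their continuation names, as an example in [JS, §7.4] shows.

We use only the following properties of the transition system, together with its invariance under renaming.

* **(P1)** A transition rewrites one component, independently of the others. Entries have distinct names.
* **(P2)** Up to bound names, a thread has at most one transition. It is a τ-step to a thread, or an output that replaces the thread by one entry for each bound name.
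* **(P3)** Up to bound names, an entry has exactly one transition, an input on its name. It creates one thread. The sort of the name determines the form of the input and whether the entry is kept.

These hold for the rules of §2.2. They also hold by inspection for the call-by-name rules of [JS, §13.1]. There we read continuation entries as consumed when answered, as they are in the alternating system and the πI encoding of [JS].

A *probe* of a component is a trace of that component alone such that:

* inputs and outputs alternate, and the last action is an output;
* every input following an output is on a name bound by that output.

Write $c\doteq d$ if $c,d$ are both threads, or are entries with the same name, and they have the same probes. Write $F\doteq G$ if some bijection pairs the entries and live threads of $F$ with those of $G$ according to $\doteq$.

**Lemma 15.** The relation $\doteq$ on configurations is a weak bisimulation.

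*Proof.* Probes unfold as follows.

* A dead thread has no probes.
* The probes of a live thread with output $o$ are $o$ and the traces $o\,t$, where $t$ is a probe of one of the entries created. The first action of $t$ identifies that entry.
* The probes of an entry with input $\iota$ are the traces $\iota\,t$, where $t$ is a probe of the thread created.

A τ-step changes no probes and is matched by no step. An output is matched by the partner thread, and the new entries are pairwise related. An input is matched by the partner entry. The new threads have the same probes, so they are both dead, or both live and related. ∎

For a set $P$ of entries, let $\Pr(P)$ be the set of probes of its members.

**Lemma 16.** For every finite $\Pi\subseteq\Pr(P)$ there is a single trace $t$ of $P$ with the following property. If a configuration consisting of a set $Q$ of entries and some dead threads has the trace $t$, then $\Pi\subseteq\Pr(Q)$.

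*Proof.* Rename the probes in $\Pi$ so that any two share exactly the bound names in their longest common prefix up to renaming. By (P2) and (P3), two probes can first differ only at inputs on different names. They therefore form a finite forest whose nodes are input–output pairs, and no entry name is used by the inputs of two different nodes.

List the nodes with parents before children, and let $t$ be the resulting sequence. Each entry needed has already been created and has not yet been used. So $t$ is a trace of $P$.

Now run $t$ from $Q$ and dead threads. Initially there is no live thread. Each input creates one thread, which must perform the next output. After that output there is again no live thread. Each input acts on the unique entry with its name. Thus the restriction of the run to any branch of the forest is a run of one entry of $Q$. Hence $\Pi\subseteq\Pr(Q)$. ∎

**Lemma 17.** If $F$ and $G$ are trace equivalent, then $F\doteq G$.

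*Proof.* The possible initial inputs show that $F$ and $G$ have the same entry names. They also have the same number $m$ of live threads, since this is the greatest length of a trace consisting only of outputs. Fix such a trace $o=o_1\cdots o_m$.

A run of $o$ uses every live thread once. The resulting entries are determined by which thread performs which output. Let $\mathcal P$ and $\mathcal Q$ be the families of entry sets obtainable in this way from $F$ and $G$. Both families are finite and nonempty, and all their members have the same entry names.

We claim that for each $P\in\mathcal P$ there is $Q\in\mathcal Q$ with $\Pr(P)\subseteq\Pr(Q)$. Otherwise, choose a probe in $\Pr(P)\setminus\Pr(Q)$ for each $Q\in\mathcal Q$. Lemma 16 merges these finitely many probes into a trace $t$. Then $o\,t$ is a trace of $F$ but not of $G$, a contradiction. The symmetric claim holds too.

Choose $P\in\mathcal P$ with $\Pr(P)$ maximal under inclusion. The two claims give $Q\in\mathcal Q$ and $P'\in\mathcal P$ with

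$$\Pr(P)\subseteq\Pr(Q)\subseteq\Pr(P').$$

By maximality, $\Pr(P)=\Pr(Q)$. So entries of $P$ and $Q$ with the same name are related by $\doteq$. This pairs the original entries of $F$ and $G$.

Finally, pair the threads that perform $o_j$ in the runs leading to $P$ and $Q$. They have the same output and create related entries. Hence they have the same probes. ∎

*Proof of Theorem 3.* Bisimilarity implies trace equivalence. By Lemmas 15 and 17, both therefore coincide with $\doteq$. Applied to single components, this shows that $c\doteq d$ exactly when $c$ and $d$ are trace equivalent. So statement 3 is also equivalent to $F\doteq G$.

The encoding of concurrent configurations into πI preserves and reflects both trace equivalence and bisimilarity [JS, §7.2 for call-by-value, §13.1 for call-by-name]. This gives the last assertion. ∎

## References

* **[AM]** S. Abramsky, G. McCusker. Linearity, sharing and state: a fully abstract game semantics for Idealized Algol with active expressions. In *Algol-like Languages*, 1997.
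* **[BLP]** D. Biernacki, S. Lenglet, P. Polesiuk. A complete normal-form bisimilarity for state. FoSSaCS 2019.
* **[DHS]** A. Durier, D. Hirschkoff, D. Sangiorgi. Eager functions as processes. LICS 2018; long version arXiv:2202.03187.
* **[HJP]** D. Hirschkoff, G. Jaber, E. Prebet. Deciding contextual equivalence of ν-calculus with effectful contexts. FoSSaCS 2023.
* **[HO]** J. M. E. Hyland, C.-H. L. Ong. On full abstraction for PCF: I, II, and III. *Information and Computation* 163(2), 2000.
* **[HQS]** D. Hirschkoff, I. Quémerais, D. Sangiorgi. First-order store and visibility in name-passing calculi. CONCUR 2025; arXiv:2504.17350.
* **[JM]** G. Jaber, A. S. Murawski. Complete trace models of state and control. ESOP 2021; arXiv:2101.08491.
* **[JS]** G. Jaber, D. Sangiorgi. Games, mobile processes, and functions – alternating, concurrent, and well-bracketed semantics. *Logical Methods in Computer Science* 22(4), 2026; arXiv:2504.18227.
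* **[Lai]** J. Laird. A fully abstract trace semantics for general references. ICALP 2007.
* **[Las]** S. B. Lassen. Eager normal form bisimulation. LICS 2005.
* **[MT]** I. A. Mason, C. L. Talcott. Equivalence in functional languages with effects. *Journal of Functional Programming* 1(3), 1991.
* **[Pit]** A. M. Pitts. Step-indexed biorthogonality: a tutorial example. Dagstuhl Seminar Proceedings 10351, 2010.
* **[PS]** J. Power, O. Shkaravska. From comodels to coalgebras: state and arrays. CMCS 2004.
* **[QJSS]** I. Quémerais, G. Jaber, K. Sakayori, D. Sangiorgi. Concurrent visibility: higher-order concurrency with first-order store. CONCUR 2026; arXiv:2611.32234.
* **[SL]** K. Støvring, S. B. Lassen. A complete, co-inductive syntactic theory of sequential control and state. POPL 2007.
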